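\documentclass[letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
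\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{fact}[defn]{Fact}

\title{The Weak Splitting Conjecture for O'Grady 6\\ Via Lagrangian Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Beauville's weak splitting conjecture for all projective manifolds of $OG6$ type: the subring of the Chow ring generated by divisors injects into cohomology. The main tool is a Fourier--Mukai autoduality for Lagrangian fibrations of $OG6$ type.
\end{abstract}

\tableofcontents

\section{Introduction}
Beauville conjectured in \cite{Be} that the Bloch--Beilinson filtration on the Chow ring of a projective hyperk\"ahler manifold splits. The \emph{weak splitting conjecture} is its basic concrete consequence: a polynomial in divisor classes which vanishes in cohomology should vanish modulo rational equivalence. It holds for $K3$ surfaces \cite{BV}, for their Hilbert schemes of points \cite{Vo2,MN}, and for generalized Kummer varieties \cite{Fu}. For manifolds of $OG6$ type, Mongardi and Rapagnetta \cite[Corollary 7.4]{MR} deduced it from a theorem of Riess \cite{Ri} when there is a nonzero isotropic divisor class, that is, when there is a rational Lagrangian fibration. This leaves the infinitely many families of Picard rank $2$, $3$ and $4$ with anisotropic Picard lattice. We settle the conjecture for the whole deformation type.

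\begin{thm}\label{main}
Let $X$ be a projective manifold of $OG6$ type. The cycle class map is injective on the subalgebra of $\CH^*(X)_\Q$ generated by divisor classes.
\end{thm}

We do not prove Voisin's stronger conjecture \cite{Vo2}, which also allows Chern classes.

The manifolds in question have no Lagrangian fibration, and a rational equivalence on a special member of a family need not deform. We therefore deform isomorphisms between rigid vector bundles. The starting point is the fibration $\tM\to\PP^3$ whose fibers were described by Rapagnetta \cite{Ra} and Wu \cite{Wu}. We deform it to a manifold $Y$ with two transverse fibrations. Each carries a kernel $\cK_i$, obtained by pulling back a theta line bundle along the fiberwise difference map. A priori these kernels are only reflexive, and nothing is known about them over the non-reduced fibers. We compute the second Chern character of their convolution $\cU$ from a functional equation, using only the fibers over the complement of a finite set. The answer shows that $\cU$ is hyperholomorphic. The singular set of $\cU$ is then trianalytic, and this forces it to be empty. We obtain that the $\cK_i$ are Cohen--Macaulay and induce an autoduality up to a finite group (Propositions \ref{CM} and \ref{autoduality}).

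The kernel $\cU$ transforms twists of one rigid bundle into twists of other rigid bundles. These relations persist on every manifold on which a certain class $h$ stays algebraic. On a manifold with anisotropic Picard lattice we let $h$ run through solutions of Pell equations. Only finitely many rigid bundles occur, so we get identities of Laurent polynomials in the Chow ring. Their leading coefficients give $D^4=0$ for isotropic $D$, which is the required relation.

Several ideas come from earlier work. Deforming a Fourier--Mukai kernel along twistor lines is due to Markman \cite{Ma2} in this setting, and Markman and Mehrotra \cite{MM} studied moduli of manifolds together with a rigid hyperholomorphic sheaf. The convolution of kernels of two transverse fibrations is due to Kapustka and Kapustka \cite{KK}. Hartlieb and Shah \cite{HS} developed it for $K3^{[n]}$ and $OG10$ type, starting from known Poincar\'e sheaves for fibrations with integral fibers. We argue in the opposite direction, from the convolution to the Poincar\'e sheaf. The support estimate in Proposition \ref{autoduality} follows Mukai \cite{Mu} and Arinkin \cite{Ar}. The action of Markman's kernels on Chow groups was studied by Maulik, Shen and Yin \cite{MSY}.

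\section{Preliminaries}

\subsection{Notation}
All varieties are complex. Chow groups and cohomology have rational coefficients unless stated otherwise. Let $V=U^{\oplus3}\oplus\Z\epsilon_1\oplus\Z\epsilon_2$, where $U$ is the hyperbolic plane and $q(\epsilon_i)=-2$. Let $\Omega\subset\PP(V_\C)$ be the period domain. We fix a component of the moduli space of marked manifolds of $OG6$ type.

\begin{fact}\label{basic}
Let $X$ be of $OG6$ type.
\begin{enumerate}
\item We have $H^2(X,\Z)\simeq V$, $\int x^6=60q(x)^3$ and $\int c_2x^4=288q(x)^2$ \cite{Ra,RO}. If $q(x)=0$, then $x^4=0$ in cohomology \cite{Ve1}.
\item The monodromy group is $O^+(V)$, and wall divisors have square $-2$ or $-4$ \cite{MR}.
\item The Lie algebra $\mathfrak{so}(V)$ acts on $H^*(X)$ by derivations and contains the Weil operators \cite{LL,Ve1}. We call a class \emph{invariant} if it is killed by $\mathfrak{so}(V)$, or equivalently if it stays of type $(p,p)$ on all small deformations. Chern classes are invariant. An invariant class $\gamma$ of degree $4i$ satisfies $\int\gamma x^{6-2i}=C(\gamma)q(x)^{3-i}$ for a constant $C(\gamma)$.
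\end{enumerate}
\end{fact}

Thus, if $\alpha,\alpha'$ are isotropic with $q(\alpha,\alpha')=m$, and $w,w'$ are orthogonal to both, then
\begin{equation}\label{fujiki}
\int\alpha^3\alpha'^3=24m^3,\quad \int\alpha^2\alpha'^2ww'=8m^2q(w,w'),\quad \int c_2\alpha^2\alpha'^2=192m^2 .
\end{equation}

Twisted sheaves will be twisted by cocycles with values in roots of unity. For a rational divisor class $s$, we write $\cO(s)$ for the corresponding root of a line bundle. A \emph{normalized bundle} is a twisted vector bundle with trivial determinant. On a simply connected manifold this is the same as a projective bundle. For a sheaf $\cE$ of positive rank, put $\mu(\cE)=c_1(\cE)/\rk\cE$, $\cE^0=\cE\otimes\cO(-\mu(\cE))$ and $\kappa_2(\cE)=\ch_2(\cE^0)/\rk\cE$. On projective manifolds, twisted sheaves have Chern characters in the Chow ring, and Grothendieck--Riemann--Roch applies to them.

\subsection{Hyperholomorphic Sheaves}
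Stability always means slope stability. The following is due to Verbitsky \cite{Ve2}, \cite[Claim 3.16 and Theorem 3.19]{Ve3}, applied to $\cEnd(\cE)$. See \cite[\S6]{Ma1} for the twisted case.

\begin{fact}\label{hyperhol}
Let $\cE$ be a polystable reflexive sheaf, or a polystable normalized bundle, on a product of hyperk\"ahler manifolds. Suppose that $\kappa_2(\cE)$ is $SU(2)$-invariant. Then the traceless curvature of its Hermite--Einstein connection is $SU(2)$-invariant. The locus $\Sing\cE$ where $\cE$ is not locally free is trianalytic, that is, analytic for all induced complex structures. If $\cE$ is locally free, then $\cE^0$ extends over the twistor line, with polystable fibers and with $h^i(\cEnd\,\cE)$ constant.
\end{fact}

Tangent spaces of trianalytic subvarieties are quaternionic, and their singular loci are trianalytic. It follows that a trianalytic subvariety contained in a Lagrangian subvariety is finite, and that one containing a Lagrangian subvariety is the whole manifold.

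We also use the standard lemma on polarizations close to a fibration.

\begin{lem}\label{adiabatic}
Let $f\colon X\to B$ be a fibration of projective manifolds, $\alpha$ the pullback of an ample class, $\omega_0$ an ample class, and $\cE$ a torsion free sheaf. For small $\varepsilon>0$, every subsheaf whose slope on the general fiber is less than that of $\cE$ has $(\alpha+\varepsilon\omega_0)$-slope less than that of $\cE$.
\end{lem}
\begin{proof}
Expand the difference of slopes in powers of $\varepsilon$. Each coefficient is bounded above independently of the subsheaf, since $\alpha$ and $\omega_0$ are nef. The lowest one is a positive multiple of the difference of slopes on the fiber, which lies in a discrete set.
\end{proof}

\section{Nodal Fibrations}
In this section we construct the fibrations that we need and compute some direct images under their group law. The result of the computation is Proposition \ref{push}.

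\subsection{The Varieties \texorpdfstring{$\tM$}{M} and \texorpdfstring{$J$}{J}}
For a Lagrangian fibration $f\colon J\to B=\PP^3$, we write $\alpha=c_1(f^*\cO(1))$ and denote the discriminant by $\Delta$. A local $1$-form on $B$ defines a vertical vector field on $J$. We call the flows of these vector fields \emph{Hamiltonian flows}.

\begin{defn}\label{nodal}
A \emph{nodal fibration} is a Lagrangian fibration $f\colon J\to B$ on a projective manifold of $OG6$ type, with a section and an action of $K=(\Z/2)^4$ over $B$, such that:
\begin{enumerate}
\item[(a)] $\Pic J=\Z\alpha\oplus\Z\eta$ with $q(\eta)=0$ and $q(\alpha,\eta)=1$. The group $K$ acts trivially on $H^2(J)$. On a smooth fiber it acts as the kernel of the polarization $\eta$.
\item[(b)] There is a finite set $P\subset B$ such that for $b\notin P$ the fiber $J_b$ is reduced, $df$ is nonzero at each of its points, and $K$ permutes its components transitively.
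\item[(c)] For $b$ general in any component of $\Delta$, the fiber $J_b$ is irreducible, $K$ acts freely on it, and the Hamiltonian flows generate an extension of an abelian surface by $\C^*$.
\end{enumerate}
We denote by $L$ the line bundle with class $\eta$.
\end{defn}

\begin{prop}\label{existence}
Fix a copy $\Z\alpha\oplus\Z\eta$ of $U$ in $V$. A very general period orthogonal to it, with $\alpha+\eta$ in the positive cone, is the period of a nodal fibration.
\end{prop}
\begin{proof}
Let $(A,\theta)$ be a Jacobian surface of Picard rank one, with $\theta$ symmetric. Let $\tM\to B=|2\theta|$ be the symplectic resolution of the Albanese fiber $M$ of the moduli space with Mukai vector $(0,2\theta,0)$. Let $e$ be the class of the exceptional divisor. We use the strata of $B$ from \cite{Ra} and \cite[\S3]{Wu}. The stratum $N(i)$ consists of irreducible curves with $i$ nodes, $R(1)$ and $R(2)$ of reduced reducible curves, and $NR$ of non-reduced curves. The set $P_0=N(3)\cup NR$ is finite.

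Let $N\to B$ be the fibration of Kummer type with Mukai vector $(0,2\theta,-3)$. Locally on $B\setminus NR$, it has a section consisting of line bundles, of bidegree $(0,1)$ on reducible curves. Tensoring by the inverse of this section and by $\cO(\theta)$ preserves semistability. It defines, locally on the base, a crepant resolution $N\to M$. Here $M$ has only transversal $A_1$ singularities, so $N$ and $\tM$ are locally isomorphic over $B\setminus NR$. Hence \cite[\S\S2.3, 3.1 and 3.3]{Wu} gives the following description over $B\setminus P_0$.
\begin{itemize}
\item The fibers are reduced. They have two components over $N(2)\cup R(1)\cup R(2)$ and are irreducible elsewhere.
\item The group $G_C=\ker(\Pic^0(C)\to A)$ acts on the fiber over $C$ with affine stabilizers and is not affine. In particular $df\ne0$. Over $N(1)\cup R(1)$ it is an extension of an abelian surface by $\C^*$.
\item Over $R(1)\cup R(2)$, one component lies in the exceptional divisor and is a $\PP^1$-bundle over an abelian surface.
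\end{itemize}

The sheaves $\cO_C(\theta)$ give a section which misses the exceptional divisor. Let $\Theta$ be the determinant of cohomology line bundle. It has type $(1,2,2)$ on a smooth fiber, so $q(\alpha,\Theta)=1$ by Equation \ref{fujiki}. By \cite{PR}, $\Pic(\tM)_\Q$ is the orthogonal sum of $\langle\alpha,\Theta\rangle$ and $\Q e$. The class dual to a line in the section therefore lies in $\langle\alpha,\Theta\rangle_\Q$.

The group $K=A^\vee[2]$ acts by tensor product, trivially on $H^2$ \cite{MW}. It has order $16$, so it is the kernel of the polarization. For an integral curve $C$ with normalization $\widetilde C$, the group $\pi_0(G_C)$ is the cokernel of $H_1(\widetilde C,\Z)\to H_1(A,\Z)$. Cap product with $2\theta$ maps $\frac12H^1(A,\Z)$ onto $H_1(A,\Z)$, so $K$ surjects onto $\pi_0(G_C)$. Thus $K$ exchanges the two components over $N(2)$. Over $N(1)$ the cokernel is zero, so nonzero elements of $K$ are nontrivial on $\widetilde C$. Over $R(1)$ they are nontrivial on each component of $C$. So $K$ acts freely on the fibers over $N(1)\cup R(1)$.

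Now deform $\tM$ so that $\alpha$ and $\Theta$ stay algebraic. The fibration \cite{Mat}, the section \cite{Vo1} and the action of $K$ all deform. Let $J$ be a very general small deformation. Then (a) holds, and $e$ is transcendental on $J$. By semicontinuity, the fibers of $J$ outside small balls around $P_0$ are reduced, and $df\neq0$ on them.

Suppose that reducible fibers of such deformations converge to a fiber $W_1+W_2$ over $B\setminus P_0$. Then they have two components, which converge to $W_1$ and $W_2$. The limit cannot lie over $R(1)\cup R(2)$. Indeed, the exceptional component satisfies $\int_{W_i}e\,\Theta^2\ne0$, so its class is not algebraic on $J$. Over $N(2)$, the group $K$ exchanges the $W_i$, so it also exchanges the nearby components. Thus the conditions in (b) hold outside the small balls. The set where they fail is constructible, and so it is finite.

A general line in $B$ meets every component of the discriminant of $J$, and only at points close to $N(1)\cup R(1)$. The fibers there are irreducible by the previous paragraph. Freeness of the $K$-action and being semi-abelian of torus rank at most one are open conditions. This proves (c).

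Finally, the fibrations obtained are projective, so they lie in countably many algebraic families. Conditions (b) and (c) are constructible. On one of these families they hold generically and the period map has image with nonempty interior. The period map to the arithmetic quotient is algebraic, so it is dominant.
\end{proof}

\subsection{The Group Scheme \texorpdfstring{$G$}{G}}
Let $J$ be a nodal fibration. Let $G$ be the smooth locus of $f$ over $B\setminus P$. By (b), each local section of $G$ is obtained from the zero section by Hamiltonian flows and $K$. So $G$ is a commutative group scheme which acts on $J$ over $B\setminus P$. By (b) and Borel's fixed point theorem, the abelian part of $G_b^0$ has dimension at least one. Inversion is a birational automorphism of $J$. It fixes $\alpha$ and the class of $\eta$ on a fiber, so it fixes $\eta$ and is biregular.

Let $S\subset J$ be the closure of the critical locus of $f$ over the general points of $\Delta$. Near such a point $b$, the torus in (c) extends to a faithful Hamiltonian action of $\C^*$ with fixed locus $S$. The equivariant Darboux theorem gives coordinates $(p_1,p_2,x_1,x_2,z_+,z_-)$ near a point of $S$ in which
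\begin{equation}\label{chart}
f=(p_1,p_2,z_+z_-).
\end{equation}
Here $\C^*$ acts on $z_\pm$ with weights $\pm1$, and the flows of the $p_i$ translate the $x_i$. The normalization of $J_b$ is a $\PP^1$-bundle over the abelian surface $S_b$. It is the projectivization of a sum of numerically trivial line bundles.

\begin{lem}\label{degree}
The class $\eta$ has degree $1$ on these rational curves, and $\int_{S_b}\eta^2=8$. Moreover $[S]=c_2(J)+4\alpha^2$ and $\deg\Delta=24$.
\end{lem}
\begin{proof}
Suppose that the degree is $\ell$. An $\ell$-th root of unity in $\C^*$ preserves $L$ on $J_b$, and hence on the nearby fibers. So it lies in $K$. It fixes $S_b$, so it is trivial by (c). Thus $\ell=1$. Now $24=\int_{J_b}\eta^3=3\int_{S_b}\eta^2$.

Outside codimension three, the complex $f^*\Omega_B\to T_J\to f^*T_B$ resolves a line bundle on $S$, by Equation \ref{chart}. Taking $\ch_2$ gives $[S]=c_2+4\alpha^2$. Intersecting with $\alpha^2\eta^2$ gives $8\deg\Delta=192$.
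\end{proof}

\subsection{The Difference Map}
Regluing $J$ by Hamiltonian flows gives its Tate--Shafarevich twists $J^t\to B$, for $t\in H^1(B,\Omega_B)\simeq\C$. They are hyperk\"ahler, with periods $\sigma+t\alpha$, where $\sigma$ is the period of $J$ \cite{AR,SV}. The groups $G$ and $K$ act on them, and $K$ acts trivially on $H^2$.

Let $Y$ be such a twist and put $Z=Y\times_BY$. Let $Z^\circ\subset Z$ consist of the pairs over $B\setminus P$ in which at least one point is a regular point of $f$. It is smooth and its complement has codimension three. So $Z$ is a normal complete intersection. There is a difference map
\[
\delta\colon Z^\circ\to J,\qquad \delta(y_1,y_2)=y_1-y_2 .
\]
Let $\Gamma_\delta\subset Y\times Y\times J$ be the closure of its graph. For $x\in H^*(Y)$, put
\[
T_k(x)=\pr_{1*}\big([\Gamma_\delta]\cdot\pr_2^*x\cdot\pr_3^*\eta^k\big).
\]
For $k\le 2$, this is the correspondence given by the cycle $(\delta^*\eta)^k$ on $Z^\circ$.

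\begin{prop}\label{push}
Let $u\in H^2(Y)$ satisfy $q(u)=0$ and $q(u,\alpha)=1$. Put $\lambda=u+\alpha$. The part of degree at most $4$ of $\sum_k t^kT_k(e^{su})/k!$ is
\begin{equation}\label{P}
4(s+t)^3+4(s+t)^2st\,\lambda+4(s+t)s^2t^2\Big(\frac{\lambda^2}2-\frac{c_2+4\alpha^2}{24}\Big).
\end{equation}
In particular,
\begin{gather*}
T_0(u^3)=T_1(u^2)=T_2(u)=24,\qquad T_1(u^3)=24\lambda,\qquad T_2(u^2)=32\lambda,\\
T_2(u^3)=24\lambda^2-2(c_2+4\alpha^2).
\end{gather*}
Moreover $T_1(u^2w)=8w$ for $w$ orthogonal to $\alpha$ and $u$.
\end{prop}
\begin{proof}
We first treat $Y=J$ and $u=\eta$. Denote the polynomial to be computed by $F(s,t)$, and write $\eta_i=\pr_i^*\eta$. The variety $\Gamma_\delta$ is the closure of $\{y_1=y_2+y_3\}$, and $\eta^4=0$. Hence
\begin{equation}\label{symm}
F(s,t)=F(t,s),\qquad F(s,0)=4s^3 .
\end{equation}

Let $\Gamma'$ be the closure of the graph of the sum $y_1+y_2$, and let $\eta_3'$ be the pullback of $\eta$ by the sum. Inversion in $y_2$ identifies $(\Gamma',\eta_2,\eta_3')$ with $(\Gamma_\delta,\eta_2,\eta_3)$ over the first factor. On $Z^\circ$ we have
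\begin{equation}\label{parallelogram}
\eta_3+\eta_3'=2\eta_1+2\eta_2+2\nu\alpha
\end{equation}
for a constant $\nu$. Indeed, this is the parallelogram law on the generic fiber, and divisors of $B$ have integral preimages in $Z$. For the moment put $\lambda=\eta+\nu\alpha$.

We may remove a subset of codimension three from the first factor. Then $\Gamma_\delta$ and $\Gamma'$ are isomorphic to $Z$ except over $S\times_\Delta S$. There $Z$ has the equation $z_+z_-=z_+'z_-'$. In the coordinates of Equation \ref{chart}, the difference of two regular points is the element $\exp(x-x')\cdot(z_+/z_+')$ of $G$. So $\Gamma_\delta$ is the small resolution on which $z_+/z_+'$ is regular, and $\eta_3$ has degree $1$ on its exceptional curves by Lemma \ref{degree}. Inversion exchanges the two branches, so $\Gamma'$ is the flop.

Let $E$ be the exceptional divisor on the common blow-up. Put $D=s\eta_2+t\eta_3$, and let $D'$ be its strict transform on $\Gamma'$. Then $D'=D+tE$. The fiber of $E$ over a point of $S$ is a $\PP^1\times\PP^1$-bundle over $S_b$, and is numerically a product. If $\zeta,\zeta'$ are the two relative hyperplane classes, then on this fiber $D\equiv t\zeta+(s+t)\eta$ and $E\equiv-\zeta-\zeta'$. Therefore
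\[
\pr_{1*}(e^D-e^{D'})=-[S]\int e^D\,\frac{e^{tE}-1}{E}=\frac23(s+t)^2t^3[S]
\]
in degrees at most $4$. With Equation \ref{parallelogram}, this gives
\begin{equation}\label{functional}
F(s,t)=e^{2t\lambda}F(s+2t,-t)+\frac23(s+t)^2t^3[S].
\end{equation}

The polynomial in Equation \ref{P} satisfies Equations \ref{symm} and \ref{functional}. It is the only solution. To see this, take the lowest degree part of the difference of two solutions, and fix $n=s+t$. As a polynomial in $t$, it is invariant under $t\mapsto n-t$ and $t\mapsto -t$, and it vanishes at $t=0$. So it is zero.

It remains to find $\nu$. The class $\delta^*\eta$ is symmetric in the two factors of $Z$, so
\[
\int T_2(\eta^3)\eta^2\alpha^2=\int T_2(\eta^2)\eta^3\alpha^2 .
\]
This reads $1152\nu-384=768\nu$, and so $\nu=1$.

For the general case, note that the operators $T_k$ are constant in the family $J^t$, and are morphisms of Hodge structures for each $t$. The elements of $\mathfrak{so}(V)$ which commute with them form a rational subspace. Its complexification contains $(\sigma+t\alpha)\wedge(\bar\sigma+\bar t\alpha)$ for all $t$, hence $\alpha\wedge\sigma$. So it contains $\alpha\wedge w$ for all $w$ in the transcendental lattice $\langle\alpha,\eta\rangle^\perp$. Thus $T_k$ commutes with the ring automorphisms $\exp(\alpha\wedge w)$. These fix $\alpha$ and $c_2$, and one of them sends $\eta$ to $u$. The last formula follows by differentiating $T_1(u^3)=24(u+\alpha)$ in $u$.
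\end{proof}

\section{The Fourier--Mukai Kernel}\label{kernel}
Throughout this section we fix $m>2$ and isotropic vectors $\alpha_1,\alpha_2\in V$ of divisibility one. We assume that $q(\alpha_1,\alpha_2)=m$ and that they span a primitive sublattice. Put $W=\langle\alpha_1,\alpha_2\rangle^\perp$. Let $\phi$ be the involution of $V_\Q$ which exchanges $\alpha_1$ and $\alpha_2$ and acts by $-1$ on $W$. It preserves the orientation of positive $3$-planes.

\subsection{The Variety \texorpdfstring{$Y$}{Y} and the Sheaf \texorpdfstring{$\cU$}{U}}
Let $Y$ be very general with $\Pic Y=\langle\alpha_1,\alpha_2\rangle$ and $\alpha_1+\alpha_2$ in the positive cone. All squares in $\Pic Y$ are divisible by $2m$. So there are no walls, and the K\"ahler cone is the positive cone.

By Eichler's criterion \cite[Proposition 3.3]{GHS}, each $\alpha_i$ is equivalent under $O^+(V)$ to the class $\alpha$ of Proposition \ref{existence}. The period of $Y$ induces a very general period on $\alpha_i^\perp/\alpha_i$. By that proposition and the Torelli theorem \cite{Hu}, $Y$ has fibrations $f_i\colon Y\to B_i$ with classes $\alpha_i$ which are twists of nodal fibrations $J_i$. We attach the index $i$ to all the objects of the previous section. The map $(f_1,f_2)$ is finite and flat of degree $d=24m^3$.

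Let $\cK_i$ be the reflexive extension of $\delta_i^*L_i$ to $Z_i$. It is symmetric in the two factors. It is invariant under the action of $K_i$ on either factor. Put
\[
\cZ=Y\times_{B_1}Y\times_{B_2}Y=Z_1\times_YZ_2,
\]
and let $\pi\colon\cZ\to Y\times Y$ be the projection to the outer factors. It is a base change of $(f_1,f_2)$. The variety $\cZ$ is a connected complete intersection. Outside codimension three it is smooth and the pullbacks of the $\cK_i$ are invertible. Let $\cN$ be the reflexive hull of their tensor product. We define
\[
\cU=\pi_*\cN,
\]
a reflexive sheaf of rank $d$ on $Y\times Y$.

\begin{prop}\label{chern}
Let $[\phi]\in V_\Q\otimes V_\Q$ be the tensor corresponding to $\phi$ under $q$. Then
\begin{gather}
\mu(\cU)=\Big(\frac{\alpha_1+\alpha_2}m-\alpha_1\Big)\otimes1+1\otimes\Big(\frac{\alpha_1+\alpha_2}m-\alpha_2\Big),\label{muU}\\
\kappa_2(\cU)=-\frac{c_2\otimes1+1\otimes c_2}{24}-\frac{[\phi]}{3m}.\label{kappaU}
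\end{gather}
\end{prop}
\begin{proof}
We may ignore subsets of codimension three. Put $\theta_i=\delta_i^*\eta$. The virtual tangent bundle of $\pi$ is $T_Y-T_{B_1}-T_{B_2}$, pulled back from the middle factor. So Grothendieck--Riemann--Roch gives, in degrees at most $4$,
\[
\ch\cU=\pi_*\Big(e^{\theta_1+\theta_2-2\alpha_1-2\alpha_2}\Big(1+\frac{c_2+2\alpha_1^2+2\alpha_2^2}{12}\Big)\Big).
\]
On $\cZ$ we have $\alpha_1=\pi^*(\alpha_1\otimes1)$ and $\alpha_2=\pi^*(1\otimes\alpha_2)$.

Apply Proposition \ref{push} to $f_1$ with $u=\alpha_2/m$ and $\lambda_1=\alpha_2/m+\alpha_1$. Since $[Z_2]=\sum_j\alpha_2^{3-j}\otimes\alpha_2^j$, we have $\pi_*\theta_1^k=\sum_jT_k(\alpha_2^{3-j})\otimes\alpha_2^j$. Hence
\[
\frac{\pi_*\theta_1}d=\lambda_1\otimes1+1\otimes\frac{\alpha_2}m .
\]
With the analogous formula for $\theta_2$, this gives Equation \ref{muU}. Put $\bar\theta_i=\theta_i-\pi^*\pi_*\theta_i/d$. The same proposition gives
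\[
\frac{\pi_*\bar\theta_1^2}d=-\frac{c_2+4\alpha_1^2}{12}\otimes1-\frac2{3m}\lambda_1\otimes\alpha_2,
\]
and symmetrically for $\bar\theta_2$. By Equation \ref{fujiki}, $\pi_*c_2/d=(8/m)\,\alpha_1\otimes\alpha_2$.

The class $\bar\theta_1$ comes from the symmetric class $\theta_1-\pr_1^*u-\pr_2^*u-\alpha_1$ on $Z_1$. As a correspondence it acts by
\[
C_1(x)=T_1(x)-\lambda_1T_0(x)-T_0(ux).
\]
This operator commutes with multiplication by $\alpha_1$. It kills the point class, since $\bar\theta_1$ is trivial in the cohomology of a smooth fiber over a point of $Y$. It kills $u^2$ and $u^3$, and $C_1(u^2w)=8w$ for $w\in W$. By Equation \ref{fujiki}, $\alpha_1^2u^2w$ is the linear form $8q(w,\cdot)$ on $H^2(Y)$. So on $H^{10}(Y)=V_\Q^\vee$, the operator $C_1$ kills the annihilator of $W$ and sends $q(w,\cdot)$ to $\alpha_1^2w$. The same holds for $C_2$.

The pairing of $\pi_*(\bar\theta_1\bar\theta_2)$ with $x\otimes x'$ is $\int_YC_1(x)C_2(x')$. By Equation \ref{fujiki} we find
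\[
\frac{\pi_*(\bar\theta_1\bar\theta_2)}d=\frac{q_W^{-1}}{3m},
\]
where $q_W^{-1}\in W_\Q\otimes W_\Q$ is the inverse of the form on $W$. Finally,
\[
d\,\kappa_2(\cU)=\tfrac12\pi_*(\bar\theta_1+\bar\theta_2)^2+\tfrac1{12}\pi_*(c_2+2\alpha_1^2+2\alpha_2^2).
\]
The terms $\alpha_1^2\otimes1$, $1\otimes\alpha_2^2$ and $\alpha_1\otimes\alpha_2$ cancel. Since $[\phi]=(\alpha_1\otimes\alpha_1+\alpha_2\otimes\alpha_2)/m-q_W^{-1}$, we get Equation \ref{kappaU}.
\end{proof}

\begin{lem}\label{stableU}
Let $\omega=\alpha_2+\varepsilon\alpha_1$ with $\varepsilon>0$ small. Then $\cU$ is polystable for the K\"ahler class $(\phi\omega,\omega)$.
\end{lem}
\begin{proof}
Let $F_1\times F_2$ be a general fiber of $Y\times Y\to B_1\times B_2$. On it, $\cU$ is a sum of numerically equivalent line bundles indexed by the points of $F_1\cap F_2$. Two of them are isomorphic exactly when the points lie in the same orbit of $H=K_1\cap K_2\subset\operatorname{Aut}Y$.

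By Lemma \ref{adiabatic}, it suffices to consider a saturated subsheaf $\cF$ with the same slope as $\cU$ on the general fiber. On that fiber, $\cF$ is the sum of its isotypic parts. Hence $\cF$ is a module over the structure sheaf of $\cZ/H$, where $H$ acts on the middle factor.

The quotient map $\varrho\colon\cZ\to\cZ/H$ is \'etale in codimension one, and $\cN$ is $H$-invariant. So the reflexive pullback of $\varrho_*\cN$ is $\cN^{\oplus|H|}$. The pullback of $\cF$ is $\cN\otimes\cF'$ in codimension one, with $\cF'\subset\cO^{\oplus|H|}$ saturated. Riemann--Roch gives
\[
\mu(\cF)-\mu(\cU)=\frac{\pi_*c_1(\cF')}{d\rk\cF'} .
\]
The class $-c_1(\cF')$ is effective, and it is nonzero unless $\cF'$ is given by a constant subspace. In that case the subspace is invariant under the projective action of $H$, so it has an invariant complement. Thus either $\cF$ has smaller slope than $\cU$ or it is a direct summand.
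\end{proof}

Give the two factors the hyperk\"ahler structures defined by $(\phi\sigma,\phi\omega)$ and $(\sigma,\omega)$, where $\sigma$ is the symplectic form of $Y$. By Equation \ref{kappaU}, $\kappa_2(\cU)$ is $SU(2)$-invariant. So Fact \ref{hyperhol} applies to $\cU$.

\subsection{Autoduality}
\begin{prop}\label{CM}
The sheaves $\cK_i$ are maximal Cohen--Macaulay, and $\cU$ is locally free.
\end{prop}
\begin{proof}
Let $\Sigma_i\subset Z_i$ be the locus where $\cK_i$ is not Cohen--Macaulay. We claim that
\begin{equation}\label{singU}
\Sing\cU=\pi\big((\Sigma_1\times_YZ_2)\cup(Z_1\times_Y\Sigma_2)\big).
\end{equation}
Near a point of $\cZ$, make each $Z_i$ finite over a germ of $Y\times\C^3$, where $Y$ is the middle factor. Push $\cK_i$ forward and pull the result back to $Y\times\C^6$. We get reflexive sheaves $\cN_1,\cN_2$, and the direct image of $\cN$ is $(\cN_1\otimes\cN_2)^{\vee\vee}$. If both $\cN_i$ are free, so is this hull. Conversely, $\cEnd\,\cN_i$ is a direct summand of the endomorphism sheaf of the hull, by taking the trace on the other factor. If the hull is free, then $\cEnd\,\cN_i$ is free, and $\cN_i$ is free by \cite[Theorem 4.4]{AG}. This proves the claim.

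The set $R=\{y\mid\{y\}\times Y\subset\Sing\cU\}$ is a proper trianalytic subvariety of $Y$. Suppose that $(y,z)\in\Sigma_1$. By Equation \ref{singU}, the slice of $\Sing\cU$ over $y$ contains the fiber of $f_2$ through $z$. This slice is trianalytic, so it is all of $Y$. Thus $y\in R$.

Now $\Sigma_2$ lies over the discriminant of $f_2$. Applying Equation \ref{singU} at $(y,y')$ for general $y'$, we see that $\{z'\mid(y,z')\in\Sigma_1\}$ dominates $B_2$. So this set contains a component $T$ of the fiber of $f_1$ through $y$. Since $\Sigma_1$ is symmetric, the previous paragraph gives $T\subset R$. But $T$ is Lagrangian, so $R=Y$, which is absurd. Hence $\Sigma_1$ is empty, and the same argument applies to $\Sigma_2$.
\end{proof}

It follows that $\cK_i$ is flat over both factors. Let $\Phi_i\colon D^b(Y)\to D^b(Y)$ be the functor with kernel $\cK_i$. Then $\cU$ is the kernel of $\Phi_2\Phi_1$. The left and right adjoints of $\Phi_i$ agree, and are given by $\Phi_i^R(\cF)=\Phi_i(\cF^\vee)^\vee$.

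\begin{prop}\label{autoduality}
The kernels of $\Phi_i^R\Phi_i$ and $\Phi_i\Phi_i^R$ are both isomorphic to $\bigoplus_{k\in K_i}\cO_{\Gamma_k}$, where $\Gamma_k$ is the graph of $k$.
\end{prop}
\begin{proof}
We take $i=1$ and drop this index. The two kernels are transposes of each other, since $\cK$ is symmetric. Write the first one as $\cQ[6]$. Then $\cQ$ is a perfect complex on $Y\times Y$ whose derived fibers are $\Ext^*_Y(\cK_y,\cK_{y'})$, in degrees $0$ to $6$. It is supported on $Z$. Over $B\setminus\Delta$, the complex $\cQ[6]$ is a sum of line bundles on the $\Gamma_k$, by Mukai's theorem \cite{Mu}.

\emph{The support has dimension at most six.} This is clear over $P$. Let $y$ lie over $b\notin P$, and let $3-c$ be the dimension of the abelian part of $G_b^0$. The points $b$ with a given value of $c$ form a set of codimension at least $c$. So it suffices to show that each component $C$ of the support of $\cQ_y=\cQ|_{\{y\}\times Y}$ has dimension at most $c$.

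Identify $Y$ with $J$ near $b$. For a local section $g$ of $G$, put $\cP_g=t_g^*L\otimes L^{-1}$. By the theorem of the square, translating one variable of $\cK$ by $g$ changes it by $(\cP_g\boxtimes\cP_g^{-1})^{\pm1}$. Translating the variable of integration gives $\cQ_y\otimes\cP_g\simeq\cQ_y$. Take determinants of a cohomology sheaf, modulo torsion, on a resolution of $C$. We find that a fixed power of $\cP_g$ is trivial there. Since $G_b^0$ is connected, $\cP_g$ itself is trivial there for all $g\in G_b^0$.

Let $T$ be an equivariant resolution of a component of $Y_b$ containing $C$. It compactifies a $G_b^0$-torsor. So its Albanese map is surjective, with fibers of dimension $c$. The kernel of the map $G_b^0\to\Pic^0T$, $g\mapsto\cP_g$, preserves a big line bundle, so it is affine. Hence this map is onto. A subvariety of $T$ dominating $C$ is therefore contracted by the Albanese map, and $\dim C\le c$.

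By the acyclicity lemma (see \cite[\S5]{BM} or \cite[\S7]{Ar}), $\cQ[6]$ is a Cohen--Macaulay sheaf of pure dimension six. At every point of its support, $\Ext^6(\cK_y,\cK_{y'})\neq0$. Equivalently, $\Hom(\cK_{y'},\cK_y)\ne0$.

\emph{The support is the union of the $\Gamma_k$.} Any other component would lie over a proper subset of $B$, so it would have positive dimensional fibers over the first factor. Put $\cU_y=\cU|_{\{y\}\times Y}=\Phi_2(\cK_y)$. A nonzero map $\cK_{y'}\to\cK_y$ induces a nonzero map $\cU_{y'}\to\cU_y$, because $\cK_2$ is faithfully flat and $\pi$ is finite. So it suffices to show that
\[
T_y=\{y'\mid\Hom(\cU_{y'},\cU_y)\ne0\}
\]
is finite.

The bundle $\cU_{y'}^\vee\otimes\cU_y$ has an $SU(2)$-invariant curvature. For any induced complex structure, its holomorphic sections are its parallel sections. Thus $T_y$ is trianalytic. Fix a smooth fiber $F$ of $f_2$. The bundle $\cU_y|_F$ is an iterated extension of translates of $L_2$, indexed by the points of $F\cap Y_{f_1(y)}$. A nonzero parallel map stays nonzero on $F$. So if $y'\in T_y$, then $Y_{f_1(y')}$ meets the finite set $K_2\cdot(F\cap Y_{f_1(y)})$. Hence $T_y$ lies in finitely many Lagrangian fibers, and it is finite.

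The graphs meet in codimension at least two, since $K$ acts symplectically. So the Cohen--Macaulay sheaf $\cQ[6]$ is a sum of reflexive sheaves of rank one on the $\Gamma_k$, that is, of line bundles. The unit of adjunction trivializes the summand on the diagonal outside codimension two, hence everywhere. The other summands are its translates, as $\cK$ is $K$-invariant.
\end{proof}

\subsection{Rigid Bundles}
\begin{lem}\label{rigidU}
We have $H^1(\cEnd\,\cU)=0$.
\end{lem}
\begin{proof}
An element of $K_2$ acts trivially on $H^2(Y)$, so it permutes the fibers of $f_1$. It induces a birational automorphism of $J_1$ which commutes with $\delta_1$ and fixes $\alpha$ and $\eta$. Hence it commutes with $\Phi_1$. By adjunction and Proposition \ref{autoduality},
\[
\Ext^1(\cU,\cU)=\bigoplus_{k_1\in K_1,\ k_2\in K_2}\Ext^1_{Y\times Y}(\cO_{\Gamma_1},\cO_{\Gamma_{k_1k_2}}).
\]
If $k_1k_2\ne1$, the summand vanishes because the fixed locus has codimension at least two. If $k_1k_2=1$, it is $H^1(\cO_Y)\oplus H^0(T_Y)=0$.
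\end{proof}

\begin{lem}\label{bundles}
Let $a\gg0$ and $r=am+1$. Then $\cE=\Phi_2(\cO(a\alpha_1))$ is a vector bundle of rank $4r^3$, with
\begin{equation}\label{muE}
\mu(\cE)=\frac{\alpha_1}m-\alpha_2+\frac1r\Big(\alpha_2-\frac{\alpha_1}m\Big).
\end{equation}
It is polystable for $\alpha_2+\varepsilon\alpha_1$ with $\varepsilon>0$ small. Moreover $H^1(\cEnd\,\cE)=0$ and $\kappa_2(\cE)$ is invariant. The same holds with the indices $1$ and $2$ exchanged.
\end{lem}
\begin{proof}
Local freeness follows from flatness and Serre vanishing. We compute $\ch_0$ and $\ch_1$ over the regular locus of $f_2$, where $\cK_2$ is invertible. The relative Todd class is $\td(Y)/\td(B_2)$. Equation \ref{P}, with $(s,t)=(r-1,1)$, gives the rank $4r^3$ and a contribution $4r^2(r-1)(\alpha_1/m+\alpha_2)$ to $c_1$. The class $\td(B_2)^{-1}$ contributes $-8r^3\alpha_2$. By Lemma \ref{degree}, the class $c_2/12$ contributes $\frac1{12}4r^2(\deg\Delta)\alpha_2=8r^2\alpha_2$. The remaining terms vanish by Fact \ref{basic}(3). This gives Equation \ref{muE}.

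Proposition \ref{autoduality} gives $\Ext^i(\cE,\cE)\simeq H^i(\cO_Y)^{\oplus16}$. On a smooth fiber, $\cE$ is the pullback of the Fourier transform of an ample line bundle, up to a twist. So there it is polystable, with an endomorphism algebra of dimension $16$ \cite{Mu}. Restriction therefore identifies the two endomorphism algebras. Hence the indecomposable summands $\cE'$ of $\cE$ are stable on a general fiber, and they are stable by Lemma \ref{adiabatic}.

The group $K_2$ acts projectively on $\cE$ through the variable of integration. It acts freely on $Y$ outside a subset of codimension two of $B_2$. Applying Riemann--Roch on $Z_2/K_2$ shows that its twisted group algebra acts faithfully, so that it equals $\End\cE$, and that $\mu(\cE')=\mu(\cE)$ for all summands. Thus $\cE$ is polystable.

The trace shows that $\End(\cE)\otimes H^2(\cO_Y)\to\Ext^2(\cE,\cE)$ is injective, and the dimensions agree. So the traceless endomorphisms of each $\cE'$ have no $H^2$. Therefore $\PP(\cE')$ extends to all small deformations of $Y$. It follows that $\kappa_2(\cE')$ is invariant, and so is $\kappa_2(\cE)$.
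\end{proof}

Fix a large integer $a$, and let $j$ be any large integer. We put
\begin{gather*}
r=am+1,\qquad r_j=jm+1,\qquad h_j=\alpha_1+(rr_j-m)\alpha_2,\\
\cG=\Phi_1(\cO(a\alpha_2))^\vee,\qquad \cE_j=\Phi_2(\cO(j\alpha_1)).
\end{gather*}

\begin{prop}\label{seed}
We have
\[
R\pr_{2*}\Big(\cU^0\otimes\pr_1^*\Big(\cG^0\otimes\cO\Big(\frac{\phi h_j}{mr}\Big)\Big)\Big)\simeq(\cE_j^0)^{\oplus16}\otimes\cO\Big(-\frac{h_j}{mr_j}\Big).
\]
\end{prop}
\begin{proof}
Since $\cG=\Phi_1^R(\cO(-a\alpha_2))$, Proposition \ref{autoduality} gives $\Phi_1(\cG)=\cO(-a\alpha_2)^{\oplus16}$. The functor $\Phi_i$ commutes with tensoring by $\cO(\alpha_i)$. Hence
\[
\Phi_2\Phi_1(\cG(j\alpha_1))\simeq\cE_j(-a\alpha_2)^{\oplus16}.
\]
Now normalize the bundles. By Equations \ref{muU} and \ref{muE}, the twist on the left is
\[
\mu(\cG)+j\alpha_1+\frac{\alpha_1+\alpha_2}m-\alpha_1=\frac{(rr_j-m)\alpha_1+\alpha_2}{mr}.
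\]
The twist on the right is
\[
\mu(\cE_j)-a\alpha_2-\frac{\alpha_1+\alpha_2}m+\alpha_2=-\frac{\alpha_1+(rr_j-m)\alpha_2}{mr_j}.\qedhere
\]
\end{proof}

\section{Deformations of the Kernel}
In this section we carry Proposition \ref{seed} to every manifold on which a class in the orbit of $h_j$ is algebraic. The class need not be ample there. The result is Proposition \ref{chow}.

\subsection{The Finite Sets \texorpdfstring{$\cS_j$}{Sj}}
Let $\sigma\in\Omega$, and let $\omega$ be a class in its positive cone. We call $(\sigma,\omega)$ \emph{generic} if no nonzero rational $(1,1)$-class is orthogonal to $\omega$. By the Torelli theorem, there is then a unique marked manifold $X$ with period $\sigma$ on which $\omega$ is K\"ahler. Let $X'$ be the manifold attached to $(\phi\sigma,\phi\omega)$.

Let $\cS_j(\sigma,\omega)$ be the set of isomorphism classes of triples $(\cU',\cG',\cE')$ of normalized bundles on $X'\times X$, $X'$ and $X$ such that:
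\begin{enumerate}
\item They are polystable for $(\phi\omega,\omega)$, $\phi\omega$ and $\omega$, and they satisfy $H^1(\cEnd)=0$.
\item They have the same ranks as $\cU$, $\cG$ and $\cE_j$.
\item The class $\kappa_2(\cU')$ is given by Equation \ref{kappaU}. The classes $\kappa_2(\cG')$ and $\kappa_2(\cE')$ are invariant, with the same constants $C(\cdot)$ as $\kappa_2(\cG)$ and $\kappa_2(\cE_j)$.
\end{enumerate}
This is a product of three sets, and the first two do not depend on $j$. For $Y$ and $\omega=\alpha_2+\varepsilon\alpha_1$, with $\varepsilon$ small and irrational, it contains $(\cU^0,\cG^0,\cE_j^0)$.

Suppose that the N\'eron--Severi group of $\sigma$ is zero, or is generated by a positive class. Then all slopes change by a common positive factor when $\omega$ varies. In this case the set does not depend on $\omega$, and we write $\cS_j(\sigma)$.

\begin{lem}\label{finite}
The set $\cS_j(\sigma,\omega)$ is finite. There is a ball $\mathcal B\subset\Omega$ around $\sigma$ such that all its elements extend to the Kuranishi families of $X$ and $X'$ over $\mathcal B$. If the N\'eron--Severi group of $\tau\in\mathcal B$ is generated by a positive class, then restriction is a bijection $\cS_j(\sigma,\omega)\to\cS_j(\tau)$.
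\end{lem}
\begin{proof}
By Fact \ref{hyperhol}, the sets attached to the points of one twistor line are in bijection. Any two generic pairs are joined by a chain of such lines meeting at periods with trivial N\'eron--Severi group (see \cite{Hu} and \cite[Lemma 5.15]{Ma2}). So the cardinality is independent of the pair.

At a projective point of Picard rank one, the endomorphism bundles are semistable with fixed rank and discriminant. So they form a bounded family \cite{La}, and so do their algebra structures. Rigid points of a bounded family are finite in number. Thus the common cardinality is finite.

Consider one of the bundles in a triple. Its stable summands are parallel, so their first Chern classes are $SU(2)$-invariant. These classes vanish because $(\sigma,\omega)$ is generic. Hence the bundle stays polystable for all K\"ahler classes $\omega'$ near $\omega$. It extends along the twistor line of each $\omega'$, together with its summands.

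Since $H^1(\cEnd)=0$, the deformation space of the manifold with the bundle is a closed subgerm of $(\Omega,\sigma)$. Its tangent cone contains an open subset of $H^{1,1}(X,\R)$. So it is the whole germ. The same applies to each summand. As stability is open, the extensions stay polystable on a small ball.

Polystable bundles $\cF,\cF'$ of the same slope are isomorphic exactly when
\[
2\dim\Hom(\cF,\cF')\ge\dim\End\cF+\dim\End\cF' .
\]
The right side is constant in our families, and the left side is upper semicontinuous. So restriction is injective, after shrinking the ball. It is bijective because the cardinalities agree.
\end{proof}

\subsection{The Relation in the Chow Ring}
Let $\Gamma\subset O^+(V)$ be the subgroup of those $\gamma$ with $\phi\gamma\phi\in O^+(V)$. It has finite index.

\begin{prop}\label{chow}
Let $(\sigma,\omega)$ be generic, and let $h\in\Gamma h_j$ be a $(1,1)$-class in the positive cone of $X$. Then $X$ and $X'$ are projective, and some triple in $\cS_j(\sigma,\omega)$ satisfies
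\begin{equation}\label{chowrel}
\pr_{2*}\Big(\ch\cU'\cdot\pr_1^*\big(\ch\cG'\cdot\td X'\cdot e^{\phi h/mr}\big)\Big)=16\,\ch\cE'\cdot e^{-h/mr_j}
\end{equation}
in $\CH^*(X)$.
\end{prop}
\begin{proof}
Both manifolds have a divisor class of positive square, so they are projective. Changing the markings of $X$ and $X'$ by $\gamma$ and $\phi\gamma\phi$ preserves the conditions defining $\cS_j$. So we may assume that $h=h_j$.

Let $\Omega_h$ be the connected manifold of periods for which $h$ is of type $(1,1)$ and lies in the positive cone. Take a ball $\mathcal B$ as in Lemma \ref{finite}, centered on $\Omega_h$, with $\mathcal B_h=\mathcal B\cap\Omega_h$ connected and Stein. Take one of the finitely many families of triples over it. Over $\mathcal B_h$, form the two sides of Proposition \ref{seed}. The left side is a complex $\cF$, defined when the twists on $X'$ cancel. The right side is a bundle $\cF'$. The cancellation of the twists on $X'$ and their agreement on $X$ are topological conditions, so they are constant on $\mathcal B_h$.

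Suppose that $\cF_\tau\simeq\cF'_\tau$ for one $\tau\in\mathcal B_h$. Then $\cF$ is a vector bundle near this fiber. The isomorphism extends to nearby fibers, because $H^1(\cEnd\,\cF_\tau')=0$. The direct image of $\mathcal Hom(\cF',\mathcal H^0\cF)$ on $\mathcal B_h$ is coherent and globally generated. So there is a map $\cF'\to\cF$ which is an isomorphism over the complement of a proper analytic subset of $\mathcal B_h$. In this case we call the ball \emph{good}.

By Proposition \ref{seed}, a ball centered at $Y$ is good. If a ball meets a good ball along $\Omega_h$, choose a very general $\tau\in\Omega_h$ in the overlap. Some triple in $\cS_j(\tau)$ satisfies $\cF_\tau\simeq\cF'_\tau$. By Lemma \ref{finite}, it is the restriction of a family on the other ball. So that ball is good too. By connectedness all the balls are good, including the one centered at $(\sigma,\omega)$.

Restrict the map $\cF'\to\cF$ to a small disc through $\sigma$, such that it is an isomorphism away from the center. Its cone is an iterated extension of shifts of sheaves on the central fiber $X$. The derived restriction to $X$ of such a sheaf has class zero in the Grothendieck group, because the normal bundle of $X$ is trivial. Hence $[\cF_\sigma]=[\cF'_\sigma]$ in the Grothendieck group of twisted coherent sheaves on $X$. By GAGA this is an equality of algebraic classes. Grothendieck--Riemann--Roch gives Equation \ref{chowrel}.
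\end{proof}

\section{The Chow Ring}
We now choose the data of Section \ref{kernel} to fit a given Picard lattice, and then prove Theorem \ref{main}.

\subsection{Binary Lattices}
\begin{lem}\label{lattice}
Let $\Lambda\subset V$ be a primitive sublattice of signature $(1,1)$, with a chosen positive cone. We can choose $m,\alpha_1,\alpha_2$ and a large $a$ so that, for infinitely many $j>0$, the orbit $O^+(V)h_j$ meets the positive cone of $\Lambda$.
\end{lem}
\begin{proof}
Put $Q=q/2$. Let $p$ be an odd prime which does not divide the discriminant of $\Lambda$ and modulo which $Q$ is isotropic. Then $Q$ is the form $xy$ on $\Lambda\otimes\Z_p$. Let $x_1,y_1$ and $x_2,y_2$ be standard bases of two copies of $U$ in $V$. A primitive vector of $V$ has divisibility two if its class modulo $2V$ lies in $R=\langle\epsilon_1,\epsilon_2\rangle$, and divisibility one otherwise.

\emph{Case 1: $\Lambda/2\Lambda$ has an element $\bar h\notin R$.} Take $m=p$, $\alpha_1=x_1$ and $\alpha_2=py_1+x_2$. Then every $h_j$ is primitive of divisibility one.

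\emph{Case 2: $\Lambda/2\Lambda=R$.} Put $\bar h=\epsilon_1+\epsilon_2$. Take $m=2p$, $\alpha_2=x_1$ and
\[
\alpha_1=x_1+2py_1+2x_2+(1-p)y_2+\epsilon_1+\epsilon_2 .
\]
Since $rr_j-m$ is odd, every $h_j$ is primitive and congruent to $\bar h$ modulo $2V$. Every lift of $\bar h$ has $Q\equiv2\pmod4$.

In both cases $\alpha_1,\alpha_2$ satisfy the hypotheses of Section \ref{kernel}. They determine $Y$, and with it a lower bound for $a$. By the Chinese remainder theorem, there is a residue class of primitive vectors $h\in\Lambda$ lifting $\bar h$ with $Q(h)\equiv m\pmod{m^2}$. The directions of the primitive vectors in a residue class are dense. So we can take $h$ in the positive cone with $Q(h)$ as large as we like. Put $r=Q(h)/m+m$. Then $r=am+1$ with $a$ large.

Complete $h$ to a basis $h,h'$ of $\Lambda$, and put $n=2m^2r$. For $\ell\gg0$, the vector $(1+n\ell)h+nh'$ is primitive, lifts $\bar h$, and lies in the positive cone. The value of $Q$ on it has the form
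\[
Q(h)+jm^2r=m(rr_j-m)=Q(h_j),
\]
where $j\to\infty$ with $\ell$. This vector has the same square, divisibility and discriminant class as $h_j$. So it lies in $O^+(V)h_j$ by Eichler's criterion \cite[Proposition 3.3]{GHS}.
\end{proof}

\subsection{Products of Divisors}
\begin{prop}\label{vanishing}
Let $X$ be projective of $OG6$ type. Let $\Lambda\subset\NS(X)$ be a primitive anisotropic sublattice of signature $(1,1)$, and let $D\in\Lambda_\R$ be isotropic. Then $D^4=0$ in $\CH^4(X)_\R$.
\end{prop}
\begin{proof}
Mark $X$ and apply Lemma \ref{lattice}. The group $\Gamma$ has finite index in $O^+(V)$. So after changing the marking, we may assume that there are vectors $h^{(j)}\in\Gamma h_j$ in the positive cone of $\Lambda$ for infinitely many $j$. Fix a generic K\"ahler class on $X$. This fixes $X'$ and the finite sets $\cS_j$.

Since $\Lambda$ is anisotropic, the Pell equation gives an isometry $g$ of $\Lambda$ of infinite order which preserves the positive cone. A power of $g$ extends by the identity on $\Lambda^\perp$ to an element of $\Gamma$, and we replace $g$ by this power. Let $D'$ span the other isotropic line, with $q(D,D')=1$. Then the vectors $g^\ell h^{(j)}$ have the form
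\[
h=tD+\frac{n_j}tD',\qquad n_j=m(rr_j-m),
\]
for infinitely many real numbers $t$.

Proposition \ref{chow} applies to each of these vectors. Since $\cS_j$ is finite, one triple $(\cU'_j,\cG_j',\cE_j')$ satisfies Equation \ref{chowrel} for infinitely many $t$. The pairs $(\cU_j',\cG_j')$ lie in a finite set independent of $j$, so we may also assume that they are all equal. We obtain a linear map $\Psi\colon\CH^*(X')_\R\to\CH^*(X)_\R$, independent of $j$, such that
\begin{equation}\label{laurent}
\Psi\Big(\exp\frac{t\,\phi D+n_jt^{-1}\phi D'}{mr}\Big)=16\,\ch\cE_j'\cdot\exp\Big(-\frac{tD+n_jt^{-1}D'}{mr_j}\Big).
\end{equation}
This holds for infinitely many $j$, and for each of them for infinitely many $t$. Both sides are Laurent polynomials in $t$. So their coefficients agree.

Let $k$ be the largest integer with $D^k\ne0$ in $\CH^*(X)_\R$. Take the coefficient of $t^k$ in Equation \ref{laurent}, and then its component in $\CH^k(X)_\R$. On the left we get a polynomial in $n_j$, hence in $r_j$, with coefficients independent of $j$. On the right, only the term $D^k$ contributes. Since $\cE_j'$ has rank $4r_j^3$, we get
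\[
\frac{64(-1)^k}{k!\,m^k}\;r_j^{\,3-k}\,D^k .
\]
Apply a linear form which does not vanish on $D^k$. Then $r_j^{3-k}$ agrees with a fixed polynomial in $r_j$ for infinitely many $j$. Therefore $k\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The theorem is clear in Picard rank one. If $\NS(X)$ has a nonzero isotropic vector, it is \cite[Corollary 7.4]{MR}. So assume that $\NS(X)$ is anisotropic of rank at least two.

By \cite[\S2]{Be}, the kernel of $\operatorname{Sym}^*\NS(X)_\C\to H^*(X,\C)$ is generated by the classes $D^4$ with $q(D)=0$. It suffices to show that these classes vanish in $\CH^4(X)_\C$. The condition $D^4=0$ is Zariski closed on $\NS(X)_\C$. By Proposition \ref{vanishing}, it holds for every isotropic real vector in a rational plane containing an ample class. These vectors are dense in the real isotropic cone, which is Zariski dense in the complex one.
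\end{proof}

\end{document}
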